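\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{On the exact failure of the Kawauchi conjecture for alternating achiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Conway polynomial of a knot can be written $P(z)F(z)F(-z)$, where $P$ is a uniquely determined product of distinct irreducible even polynomials. Kawauchi conjectured that $P=1$ for achiral knots, and Ermotti, Quach Hongler and Weber found an alternating counterexample. We determine all the polynomials $P$ which occur for alternating achiral knots. They are characterized by four explicit conditions, and each of them occurs for infinitely many prime alternating achiral knots.
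\end{abstract}

\section{Introduction}

The Conway polynomial cannot tell a knot from its mirror image, and yet achirality restricts it severely. The following restriction was proposed by Kawauchi.

\begin{conjecture}[Kawauchi]
If $K$ is achiral, then its Conway polynomial splits: $C_K(z)=F(z)F(-z)$ with $F\in\Z[z]$.
\end{conjecture}

This holds for strongly achiral knots (\cite{HK}) and for $-$achiral knots (\cite{H}). Ermotti, Quach Hongler and Weber (\cite{EQW}) disproved the conjecture with an alternating knot whose polynomial contains the irreducible factor $4z^8+16z^6+12z^4-16z^2+1$ exactly once. Conant and Manathunga (\cite{CM}) gave more counterexamples, and Conant (\cite{Co}) recently proved that the conjecture is true modulo $4$. These works provide examples and necessary conditions. Our aim is a necessary and sufficient condition, within the class of alternating knots where the first counterexample was found.

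In Section 2 we state the characterization (Theorem \ref{main}) and prove that its conditions are necessary. The difficulty lies in the converse, since the usual realization of polynomials by surgery does not keep a diagram alternating.

In Section 3 we show that the Conway fractions of alternating tangles fill an open set of rational functions, in a suitable sense (Proposition \ref{open}). In Section 4 we insert two such tangles into a symmetric diagram and compute the Conway polynomial of the resulting knot. Up to a square, it is the norm of a quaternion. In Section 5 we solve the corresponding norm equation inside the open set. One computation is deferred to the appendix.

\begin{definition}
A knot $K$ is \emph{achiral} if it is invariant under an orientation-reversing diffeomorphism of $S^3$. We write $+$achiral or $-$achiral according as this diffeomorphism keeps or reverses the direction of $K$.
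\end{definition}

\section{The characterization}

\subsection{Even polynomials}

Let $C\in\Z[z]$ be even, with $C(0)=1$. Normalize its irreducible factors in $\Z[z]$ to have constant term $1$. Those which are not even come in pairs $f(z)$, $f(-z)$.

\begin{definition}
The \textbf{non-split part} of $C$ is the product $P$ of the even irreducible factors which have odd exponent in $C$. The non-split part of a knot is that of its Conway polynomial.
\end{definition}

Thus $C=P(z)F(z)F(-z)$, and $C$ splits exactly when $P=1$ (compare \cite[Section 2.1]{EQW}). Two such polynomials have the same non-split part if their quotient is $\varphi(z)\varphi(-z)$ with $\varphi\in\Q(z)$.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $P\in\Z[z]$ be a product of distinct irreducible even polynomials with constant term $1$. Then $P$ is the non-split part of an alternating achiral knot if and only if:
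\begin{enumerate}
\item[(1)] $P(z)\equiv F(z)F(-z)\pmod 4$ for some $F\in\Z[z]$;
\item[(2)] for every root $\zeta$ of $P$, the number $\zeta^2(\zeta^2+4)$ is a sum of two squares in $\Q(\zeta^2)$;
\item[(3)] $P$ has no purely imaginary root;
\item[(4)] the leading coefficient of $P$ is a square up to sign.
\end{enumerate}
If these conditions hold, then for each positive multiple $n$ of $4$ there is a prime, hyperbolic, alternating $+$achiral knot $K_n$ with non-split part $P$, which has a minimal diagram invariant under a rotatory reflection of order $n$. The knots $K_n$ are pairwise distinct.
\end{theorem}

For instance $P=1+16z^4$ occurs, since here $\Q(\zeta^2)=\Q(\sqrt{-1})$. By (3) and (4), no polynomial of degree $2$ occurs.

From now on we regard even functions of $z$ as functions of
\[
v=-z^2=2-t-t^{-1},
\]
where $t$ is the Alexander variable. Condition (2) says that $v(v-4)$ is a sum of two squares in $k=\Q[v]/(\pi)$, for each irreducible factor $\pi$ of $P$. Condition (3) says that $P>0$ for $v\ge0$.

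\begin{proof}[Proof that the conditions are necessary]
Let $K$ be achiral, with non-split part $P$.

(1) Conant proves in \cite{Co} that $C_K$ splits modulo $4$. He also proves a cancellation lemma (\cite[Section 2]{Co}): if $f$ and $fg$ split modulo $4$ and $f$ has an odd coefficient, then $g$ splits modulo $4$.

(2) This is a discriminant argument of a classical kind; compare \cite{CoM}. Let $\pi$ and $k$ be as above. If $\pi$ is reducible in $\Q[t^{\pm1}]$, then $v(v-4)=(t-t^{-1})^2$ is a square in $k$. Otherwise $k'=\Q[t^{\pm1}]/(\pi)$ is the quadratic extension $k(\sqrt{v(v-4)})$. Consider the subquotients
\[
A_l=\ker\pi^l/(\ker\pi^{l-1}+\pi\ker\pi^{l+1})
\]
of the rational Alexander module. The Blanchfield form, multiplied by $\pi^l$, induces a non-singular hermitian form on the $k'$-vector space $A_l$. Since $\sum l\dim A_l$ is odd, some $A_l$ has odd dimension. By achirality its form is isometric to its negative or to the conjugate of its negative. Comparing determinants, we get $-1=x^2-v(v-4)y^2$ with $x,y\in k$. If $y\neq0$ this gives (2). If $y=0$, every element of $k$ is a sum of two squares.

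Now assume that $K$ is also alternating.

(3) Condition (2) excludes roots with $0<v<4$. The coefficients of the Alexander polynomial alternate in sign (\cite{Cr}, \cite{Mu}), so there is no root with $t<0$, that is, with $v\ge4$.

(4) The leading coefficient of $C_K$ is a square up to sign (\cite{QW}, \cite{S}), and so is that of $F(z)F(-z)$.
\end{proof}

Since (1) and (2) were proved for all achiral knots, the theorem has the following consequence.

\begin{corollary}
The non-split part of an arbitrary achiral knot is also that of a prime alternating achiral knot if and only if it satisfies (3) and (4).
\end{corollary}

It also shows that Conant's modulus cannot be improved for alternating knots.

\begin{corollary}
The Conway polynomials of all prime alternating achiral knots split modulo $m$ if and only if $m$ divides $4$.
\end{corollary}

\begin{proof}
In view of \cite{Co}, it suffices to give counterexamples when $m$ is an odd prime or $8$. Let $Q=(1+av+mv^2)^2+4b^2v^2$, with integers $a$ and $b\ne0$. Its non-split part satisfies (1)--(4); for (2), note that $-1$ is a square modulo each factor of $Q$. Let $K$ be a knot given by the theorem. If $C_K$ splits modulo $m$, then $Q\equiv X^2+vY^2\pmod m$, where $X$ and $Y$ are quotients of integer polynomials in $v$ with denominators prime to $m$.

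If $m$ is odd, the leading coefficient of $X^2+vY^2$ over $\mathbf F_m$ is a square. So we choose $a^2+4b^2$ to be a non-residue.

If $m=8$, take $a=b=1$. Dividing by $(1+v)^2$ gives $1+4v^2/(1+v)^2\equiv X_0^2+vY_0^2$. Reduction modulo $2$ forces $X_0=1+2X_1$ and $Y_0=2Y_1$. Hence $v^2/(1+v)^2=X_1+X_1^2+vY_1^2$ in $\mathbf F_2(v)$. At $v=\infty$ the left side equals $1$, while the right side has a zero or a pole.
\end{proof}

\section{The Conway polynomial of alternating tangles}

Let $R$ be the ring of fractions $f/g$ with $f,g\in\Z[v]$ and $g(0)=1$. Its units are the elements with value $\pm1$ at $0$. Let $I$ be the compact interval $[4,\infty]$. Let $S_\Q$ be the ring of elements of $\Q(v)$ without pole on $I$, and put $S=R\cap S_\Q$.

\subsection{Weights and networks}

Our tangles are diagrams in a disc with four ends, which point alternately inwards and outwards. The trivial horizontal and vertical tangles are $[0]$ and $[\infty]$. The numerator and denominator closures of $T$ are $T^N$ and $T^D$. If $\delta_T=C_{T^D}$ is not zero, the skein relation gives
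\begin{equation}\label{skein}
T=\delta_T\bigl([0]+z\,r(T)[\infty]\bigr),\qquad r(T)=\frac{C_{T^N}}{z\,C_{T^D}} .
\end{equation}
We call $r(T)$ the \textbf{weight} of $T$. It is Conway's fraction (\cite{Cw}) divided by $z$. A row of $k$ positive full twists has $\delta=1$ and weight $k$. So, apart from the factor $\delta_T$, inserting $T$ into a diagram amounts to evaluating an affine function of the number of twists at $r(T)$.

Call $T$ \textbf{admissible} if it has no closed component, connects its ends as $[0]$ does, and all its crossings have the same checkerboard sign as those of the positive full twist. Such a tangle is alternating, and its weight lies in $R$. Let $\T$ be the set of those weights of admissible tangles which are finite and non-negative on $[4,\infty)$. We often denote an admissible tangle by its weight.

The \textbf{dual} $T^\perp$ is obtained by turning $T$ through a right angle and changing all crossings. This preserves the checkerboard sign and exchanges the connectivities of $[0]$ and $[\infty]$. By (\ref{skein}), $r(T^\perp)=1/(v\,r(T))$ when $r(T)\neq0$.

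We compute weights with a directed version of the electrical networks of Goldman and Kauffman (\cite{GK}). A \textbf{network} is a connected plane graph with a sign on each face and a tangle on each edge, by default $[0]$. An edge is \emph{odd} if its two faces have opposite signs, and \emph{even} otherwise. Odd edges are directed with the positive face on their left.

A network defines a link as follows. Put a disc in each face, oriented by its sign, and a band across each edge. Give the odd bands a positive half twist. Take the boundary, and insert into each band the tangle of its edge.

Put $\kappa=(t+1)/(t-1)$, so that $\kappa^2=1-4/v$. An even edge of weight $r$ has conductance $r$ in both directions. An odd edge of weight $r$ has conductance $r+(1+\kappa)/2$ forwards and $r+(1-\kappa)/2$ backwards. The Laplacian $\Lambda$ is given by $(\Lambda\phi)_x=\sum_y c_{xy}(\phi_x-\phi_y)$, where $c_{xy}$ is the conductance from $x$ to $y$. Let $\Lambda'$ be obtained by deleting the row and column of one vertex.

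Suppose that all the tangles are twists. Then the discs and bands form a Seifert surface. The curves around the vertices, with one omitted, are a basis of its homology. For the Seifert matrix $V$, the sum $V+V^T$ is the Goeritz matrix. The difference $V-V^T$ is the intersection matrix, to which each odd edge contributes $\pm1$ according to its direction. Hence, up to transposition,
\begin{equation}\label{lap}
t^{1/2}V-t^{-1/2}V^T=\tfrac z2\bigl(V+V^T+\kappa(V-V^T)\bigr)=z\Lambda'.
\end{equation}
The determinant is affine in each weight. So for arbitrary tangles the Conway polynomial is $\det(z\Lambda')\prod\delta_T$.

A network with two terminal vertices on a common face defines a tangle: join the terminals by an extra even edge and remove the disc containing its tangle. Apply the last formula with a variable weight on the extra edge. It shows that \emph{the weight of this tangle is the effective conductance} $\det\Lambda'/\det\Lambda''$, where one terminal is deleted in $\Lambda'$ and both are deleted in $\Lambda''$. To find the connectivity, replace admissible tangles by $[0]$ and their duals by $[\infty]$.

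\subsection{Operations on weights}

For $a,b\in\T$ put
\[
p(b)=\frac b{1+vb},\qquad d_a=\frac{1+a}{v(1+a)-1},\qquad
\lambda_a=\frac1{1+vd_a}=\frac{v(1+a)-1}{2v(1+a)-1}.
\]

\begin{lemma}\label{ops}
The set $\T$ contains $0$ and $1$. For $a,b,b_1,b_2\in\T$:
\begin{enumerate}
\item[(i)] $a+b$ and $a/(1+vab)$ lie in $\T$; in particular $p(b)\in\T$;
\item[(ii)] $1-p(b)$ and $d_a$ lie in $\T$;
\item[(iii)] $\lambda_a^2\bigl(p(b_1)+p(b_2)+d_a\bigr)\in p(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Non-negativity will be clear from the formulas. In (i) and (ii) we may assume $b\ne0$.

(i) Connect $a$ and $b$ in parallel, or $a$ and $b^\perp$ in series.

(ii) Take a triangle of odd edges, with two vertices as terminals. Put a tangle of weight $g$ on one edge at the third vertex. The effective conductance is
\[
1-\frac{(1-\kappa^2)/4}{1+g}=1-\frac1{v(1+g)}.
\]
With $b^\perp$ we get the connectivity of a full twist and the weight $1-p(b)$. With $a$ we get the connectivity of the rational tangle $3/2$, which is that of $[\infty]$. The dual is then admissible and has weight $d_a$.

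(iii) Take a Wheatstone bridge of even edges, with vertices $1,2,3,4$ and terminals $1,4$. Put $b_1$ on $12$, $b_2$ on $34$, $d=d_a$ on $23$, and $1^\perp$ on $13$ and on $24$. This tangle is admissible. With $B_l=b_l+1/v$ and $\sigma=p(b_1)+p(b_2)$, its weight is
\[
r=\frac{(b_1B_2+b_2B_1)/v+dB_1B_2}{B_1B_2+d(B_1+B_2)}=\frac{\sigma+d}{1+vd(2-v\sigma)}.
\]
The element $e=vd-1=d_0/(1+vd_0a)$ lies in $\T$. Hence so does $r'=r/(1+ver)$, and
\[
p(r')=\frac r{1+v^2dr}=\frac{\sigma+d}{(1+vd)^2}.\qedhere
\]
\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{dense}
Let $\alpha\neq0$ be a complex number outside $[4,\infty)$. Then the closure of $\{a(\alpha): a\in\T\text{ regular at }\alpha\}$ contains $\mathbf R+\mathbf R\alpha$.
\end{lemma}

\subsection{An open set of weights}

We use the abbreviations
\[
\lambda=\lambda_0=\frac{v-1}{2v-1},\qquad \omega=1-2\lambda=\frac1{2v-1},\qquad c=\lambda_1^2=(3-2\lambda)^{-2}.
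\]
Note that $v\omega=1-\lambda$. Both $\lambda=1/(1+vd_0)$ and $\omega=p(d_0)$ lie in $\T$. In what follows, the norm of a Banach ring is subadditive and submultiplicative, but it need not be homogeneous.

\begin{proposition}\label{open}
There is a commutative Banach ring $\widehat B\supset S_\Q$, with $\|c\|\le1/2$, such that:
\begin{enumerate}
\item[(a)] $S$ is dense in $\widehat B$, and evaluation on $I$ extends to $\widehat B$ with $\sup_I|f|\le\|f\|$;
\item[(b)] an element $f$ without zero on $I$ is invertible, and $f^k\to0$ if $\sup_I|f|<1$;
\item[(c)] $1+\omega^2f\in\T$ for all $f\in S$ of sufficiently small norm.
\end{enumerate}
\end{proposition}

\begin{proof}
1) \emph{The norm.} Let $\U=p(\T)-p(\T)$. Then $0\in\U=-\U$, and Lemma \ref{ops} gives
\begin{equation}\label{U}
1+\U\subset\T,\qquad \lambda_a^2(\U+\U)\subset\U\quad(a\in\T).
\end{equation}
The set $\V=\{u\in\U:\lambda u\in\U\}$ is stable under multiplication by $-1$, by $\lambda$ and by every $\lambda_a^2$. Also $c(\V+\V)\subset\V$. As in the proof of Kraft's inequality, it follows that
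\begin{equation}\label{kraft}
\sum c^{k_l}u_l\in\V\quad\text{whenever } u_l\in\V,\ k_l\ge0,\ \sum2^{-k_l}\le1 .
\end{equation}
Indeed, group the terms with the largest exponent in pairs, adding a zero term if necessary, and use induction on this exponent.

Let $B$ be the ring generated by $\lambda$ and all the $\lambda_a^2$. Since $0\le\lambda_a\le1/2$ on $I$, we have $B\subset S$. Define $\|f\|$ as the infimum of $\sum2^{-k_l}$ over all finite expressions $f=\sum\pm c^{k_l}m_l$, where $k_l\geq0$ and the $m_l$ are monomials in the generators. This is a ring norm, and it dominates $\sup_I|f|$. Let $\widehat B$ be the completion.

2) \emph{The spectrum.} The spectrum of a commutative Banach ring is the compact space of its bounded multiplicative seminorms. An element is invertible if none of these seminorms vanishes on it, and $\lim\|f^k\|^{1/k}$ is the maximum of their values on $f$ (\cite[Sections 1.2 and 1.3]{Be}).

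Let $|\cdot|_*$ be such a seminorm on $\widehat B$. If it were non-archimedean, then $|3-2\lambda|_*\le1$, contrary to $|c|_*\le1/2$. By Ostrowski's theorem, $|f|_*=|\chi(f)|^s$ on $B$, for some $s>0$ and some homomorphism $\chi:B\to\mathbf C$. Define $\alpha\in\mathbf C\cup\{\infty\}$ by $\lambda(\alpha)=\chi(\lambda)$. Writing $f\in B$ as a quotient of coprime polynomials in $\lambda$, we see that $f$ is regular at $\alpha$ and that $\chi(f)=f(\alpha)$.

Therefore $|c(\alpha)|<1$, and $|\lambda_a(\alpha)|\le1$ for all $a\in\T$. The first inequality gives $\alpha\neq0$. If $\alpha\notin I$, Lemma \ref{dense} provides $a$ with $\alpha(1+a(\alpha))$ arbitrarily near $1/2$, which contradicts the second. So $\alpha\in I$.

This proves (b). Every element of $S_\Q$ is a quotient of elements of $\Z[\lambda]$ whose denominator has no zero on $I$. Hence $S_\Q\subset\widehat B$, and (a) follows.

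3) \emph{A module.} Let $M$ be the additive group generated by $\V$. It is a $B$-module. For $u\in M$, let $|u|_M$ be the infimum of $\sum2^{-k_l}$ over all expressions $u=\sum c^{k_l}u_l$ with $u_l\in\V$ and $k_l\ge0$. Then $|fu|_M\le\|f\|\,|u|_M$. By (\ref{kraft}), $|u|_M<1$ implies $u\in\V$.

The element $\mu=1/(1+v)=p(1)$ lies in $\V$, because $\lambda\mu=p(2+2d_0)-p(d_0)$. Hence $\omega=(2-3\lambda)\mu$ lies in $M$.

4) \emph{We have $\omega^2S\subset M$.} An element of $S$ is a quotient $f_1(\lambda)/q(\lambda)$ of integer polynomials in $\lambda$, where $q(1)=1$ and $q$ has no zero on $\lambda(I)=[3/7,1/2]$. It suffices to show that $\omega^2/q\in M$.

Choose an integer $l$ such that $m=l\,q(1/2)$ is a positive integer, and put $s_0=\omega+l(1-\lambda)$. The polynomial $qs_0-\omega-m(1-\lambda)$ vanishes at $\lambda=1$ and at $\lambda=1/2$. So it equals $(1-\lambda)\omega y_0$ with $y_0\in\Z[\lambda]$. As $q$ is invertible in $\widehat B$, we can choose $s_1\in B$ making $y=y_0+qs_1$ as small as we like. With $s=s_0+(1-\lambda)\omega s_1$ and $b=m+\omega y$ we obtain
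\[
qs=\omega(1+vb).
\]
Put
\[
b'=\omega+(2-\lambda)b=\omega+m(\lambda+\omega)+m+(2-\lambda)\omega y .
\]
For small $y$, both $\omega y$ and $(2-\lambda)\omega y$ lie in $\V$. So $b,b'\in\T$ by (\ref{U}). From $1+vb'=(2-\lambda)(1+vb)$ we get
\[
(2-\lambda)p(b')=p(b)+\omega .
\]
Thus $\lambda p(b')=2p(b')-p(b)-p(d_0)\in\U+\U$, and so $c\,p(b')\in\V$. Since $c^{-1}\in B$, we have $p(b')\in M$, and then $p(b)\in M$. Finally
\[
\frac{\omega^2}q=\frac{s\,\omega}{1+vb}=s\bigl(\omega-(1-\lambda)p(b)\bigr)\in M .
\]

5) \emph{Proof of (c).} Let $f=f_1/q$ be as in 4), and $u=\omega^2f\in M$. Choose $s_k\in B$ tending to $1/q$. The identity $u=(1-s_kq)u+s_kf_1\omega^2$ gives in the limit $|u|_M\le\|f\|\,|\omega^2|_M$. If $f$ is small, then $u\in\V$, and $1+u\in\T$.
\end{proof}

\section{A family of achiral alternating knots}

\begin{proposition}\label{family}
Let $a,b\in\T$ be non-zero, and put
\begin{equation}\label{GD}
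G=\frac{1+v(1+a)}b+v(1+v)(1+a),\qquad D=G^2+4v^2\bigl(1+va(1+a)\bigr).
\end{equation}
There are pairwise distinct knots $K_n$, for $n=4,8,12,\dots$, with the geometric properties listed in Theorem \ref{main}, such that $C_{K_n}/D$ is a square in $\Q(v)$.
\end{proposition}

\begin{proof}
1) \emph{Construction.} We draw diagrams on the unit sphere. Mark $3n$ equally spaced points on the equator, numbered modulo $3n$. Let $h$ be the rotation by $2\pi/n$ about the polar axis, composed with the reflection in the equatorial plane.

Join a small disc in the northern hemisphere to the flat equatorial disc by three bands, attached at the points $-2,0,2$, each with a positive half twist. Call this the tripod $0$. The tripod $j$ is its image under $h^j$, and has its feet at $3j-2,3j,3j+2$. The tripods lie alternately in the north and in the south, and they can be drawn disjointly. Insert $b^\perp$, $a$, $1^\perp$, in this order, into the three bands of the tripod $0$. Insert their images under $h^j$ into the tripod $j$. Let $K_n$ be the resulting link.

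As regards connectivity, the two outer bands of each tripod are cut. So $K_n$ is a knot. It is invariant under $h$, which preserves its orientation.

Before the tangles are inserted, one checkerboard graph of the diagram is a wheel with $3n/2$ spokes. Its hub is the north polar region. Its rim consists of the regions between the legs of the northern tripods and of the small southern discs. The map $h$ reverses the orientation of space and exchanges the two colours, so it preserves checkerboard signs. All crossings of $K_n$ therefore have the same checkerboard sign, and the diagram is alternating.

Deleting a local knot or a curl from a tangle changes neither its weight nor its admissibility. Since $a,b\ne0$, we may thus assume that the checkerboard graph of each tangle becomes non-separable when an edge is added between its terminals. Substituting such graphs into a wheel, in series or in parallel with its edges, gives a non-separable graph. So the diagram is reduced and prime. By Menasco's theorems (\cite{Me}), $K_n$ is prime, and it is hyperbolic because non-trivial torus knots are chiral. Reduced alternating diagrams are minimal, so the $K_n$ have distinct crossing numbers.

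2) \emph{The Seifert matrix.} Suppose first that the three tangles are twists, of weights $g_1,a,g_3$. We then have a Seifert surface. Let $x_j$ be the curve through the first two bands of the tripod $j$, and $y_j$ the curve through the last two. They cross the equatorial disc along the chords from $3j-2$ to $3j$ and from $3j$ to $3j+2$. Among curves of different tripods, only $y_j$ and $x_{j+1}$ have crossing chords. In the basis $x_0,y_0,x_1,y_1,\dots$ the matrix $W=t^{1/2}V-t^{-1/2}V^T$ is therefore cyclic tridiagonal.

The map $h$ negates $V+V^T$ and preserves $V-V^T$. By (\ref{lap}), the block of the tripod $j$ is
\[
z\begin{pmatrix}(-1)^j(1+a+g_1)&-(-1)^j(a+\frac12)\pm\frac\kappa2\\[2pt] -(-1)^j(a+\frac12)\mp\frac\kappa2&(-1)^j(1+a+g_3)\end{pmatrix},
\]
with a sign $\pm$ independent of $j$. A northern curve pushed northwards does not link a southern curve. Hence, for signs $\epsilon,\eta$ independent of $j$,
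\[
W(y_j,x_{j+1})=\epsilon\,t^{\eta(-1)^j/2},\qquad W(x_{j+1},y_j)=-\epsilon\,t^{-\eta(-1)^j/2}.
\]

3) \emph{The determinant.} Put
\[
A=z^2\bigl(\tfrac{\kappa^2}4-(a+\tfrac12)^2\bigr)=1+va(1+a),\qquad w_l=z(1+a+g_l).
\]
The product of the off-diagonal entries around the cycle is $A^{n/2}$ in either direction. The transfer matrix of an even tripod is
\[
L=\begin{pmatrix}w_3&A\\1&0\end{pmatrix}\begin{pmatrix}w_1&1\\1&0\end{pmatrix}=\begin{pmatrix}w_1w_3+A&w_3\\w_1&1\end{pmatrix}.
\]
That of an odd tripod is $\Theta L\Theta$, with $\Theta=\mathrm{diag}(1,-1)$. The expansion of a cyclic tridiagonal determinant gives
\[
\det W=\operatorname{tr}\bigl((\Theta L)^n\bigr)-2A^{n/2}.
\]
The matrix $\Theta L$ has determinant $-A$ and trace
\[
\tau=w_1w_3+A-1=-v\bigl((1+a)(1+g_1+g_3)+g_1g_3\bigr).
\]
Let $e_1,e_2$ be its eigenvalues. As $n/2$ is even,
\[
\det W=(e_1^{n/2}-e_2^{n/2})^2=(\tau^2+4A)\,U^2\qquad\text{with } U\in\Z[\tau,A].
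\]

The same matrix describes independent numbers of twists in the $3n$ bands, and its determinant is affine in each of them. By (\ref{skein}), we obtain $C_{K_n}$ by substituting the weights $g_1=1/(vb)$, $a$, $g_3=1/v$ and multiplying by $\prod(\delta_T(z)\delta_T(-z))^{n/2}$. This product over the three tangles is a square in $\Q(v)$. The substitution gives $\tau=-G/v$, and so $\tau^2+4A=D/v^2$.
\end{proof}

\section{The conditions are sufficient}

Let $P$ satisfy (1)--(4). We look for $a,b\in\T$ such that $D/P$ has the form $\varphi(z)\varphi(-z)$.

\subsection{A quaternion order}

Let $\OO$ be the $R$-algebra with basis $1,z,i,zi$ and relations
\[
z^2=-v,\qquad i^2=-1,\qquad zi+iz=-v .
\]
The element $j=2i-z$ anticommutes with $z$, and $j^2=v-4$. So $\OO$ is an order in a quaternion algebra over $\Q(v)$. Write $\bar x$ for the conjugate and $Nx=x\bar x$ for the reduced norm. On $\Q(z)$ we have $N\varphi=\varphi(z)\varphi(-z)$. For $\psi,\chi\in\Q(z)$ and $G,a\in\Q(v)$,
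\begin{align}
N(\psi+\chi j)&=N\psi-(v-4)N\chi,\label{N1}\\
N(G+2vaz+2vi)&=G^2+4v^2\bigl(1+va(1+a)\bigr).\label{N2}
\end{align}
The ideal $z\OO$ is two-sided, and $\OO/z\OO=\Z[i]$. An element of $\OO$ is a unit if and only if its image in $\Z[i]$ is a unit. Put
\[
H=\{g\in\OO^\times: Ng\in N(R[z]^\times)\}.
\]
This group contains $R[z]^\times$, all squares and all commutators.

\begin{lemma}\label{norm}
There is $q\in\OO^\times$ with $Nq=P$.
\end{lemma}

\begin{proof}
It suffices to treat an irreducible factor $\pi$, of degree $d$ in $v$. Let $k=\Q[v]/(\pi)$. The element $zj$ anticommutes with $i$ and has square $v(v-4)$. By (2), the algebra defined over $k$ by our relations is thus $M_2(k)$. Let it act on $k^2$.

The operator $y=z^{-1}$ satisfies $iy+yi=1$. Its square $-1/v$ is an algebraic integer, because $\pi(0)=1$. So $i$ and $y$ generate a ring which is a finitely generated $\Z$-module, and they preserve a lattice in $k^2$. This lattice is free over $\Z[i]$, with a basis $e_1,\dots,e_d$. Write $ye_r=\sum_s Y_{rs}e_s$ with $Y_{rs}\in\Z[i]$. The matrix $X=1-zY$ kills the column $(e_r)$, so its reduced norm vanishes modulo $\pi$.

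We compute this reduced norm as a determinant, using the representation
\[
i\mapsto\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad z\mapsto\begin{pmatrix}0&t-1\\1-t^{-1}&0\end{pmatrix}.
\]
Then $d$ rows of $X$ are affine in $t$, the other $d$ rows are affine in $t^{-1}$, and $X=1$ at $t=1$. So the reduced norm is a polynomial in $v$ of degree at most $d$, with constant term $1$. It therefore equals $\pi$. Finally apply Gaussian elimination to $X$ over $\OO$. All pivots lie in $1+z\OO$, and their product has norm $\pi$.
\end{proof}

\subsection{Congruences}

The values $a=b=1$ in (\ref{GD}) correspond to the unit
\[
q_0=G_0+2vz+2vi,\qquad G_0=1+4v+2v^2 .
\]
Put $J=2R+2Rz+2Ri+4Rzi$.

\begin{lemma}\label{cong}
There is $q\in q_0+v^2J$ with $Nq\in P\cdot N(R[z]^\times)$.
\end{lemma}

\begin{proof}
We multiply the element of Lemma \ref{norm} by elements of $H$.

1) \emph{The group $H$ maps onto $(\OO/2\OO)^\times$.} Let $R_2=R/2R=\mathbf F_2[v]_{(v)}$. The assignment
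\[
i\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad z\mapsto\begin{pmatrix}0&1\\v&0\end{pmatrix}
\]
identifies $\OO/2\OO$ with the ring of matrices over $R_2$ which modulo $v$ are upper triangular with equal diagonal entries. All its units lift to $\OO^\times$.

The elements $i$ and $i-z$ have norm $1$. They map to the elementary matrices $E_{12}(1)$ and $E_{21}(v)$. Taking commutators with the matrices $\mathrm{diag}(1+vx,1)$, we see that the image of $H$ contains $E_{12}(R_2)$ and $E_{21}(vR_2)$. These generate all units of determinant $1$. Indeed elimination reduces such a unit to a diagonal matrix, and it reduces $E_{12}(1)E_{21}(vx)$ to $\mathrm{diag}(1+vx,(1+vx)^{-1})$. Finally the determinants $X^2+vY^2$ of the units $X+Yz$ exhaust $R_2^\times$. This proves the claim.

We may thus assume $q\equiv1\pmod{2\OO}$. By (1), $Nq\equiv X^2+vY^2\pmod4$ with $X,Y\in R$. Reduction modulo $2$ forces $X\equiv1$ and $Y\equiv0\pmod 2$. Hence $q$ lies in the group
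\[
\G=\{g\in\OO^\times: g\equiv1 \bmod 2\OO,\ Ng\equiv1\bmod 4\}.
\]
The traces of $1,z,i,zi$ are $2,0,0,-v$. It follows that $\G=\OO^\times\cap(1+J)$. In particular $q_0\in\G$.

2) \emph{Each element of $\G$ is congruent modulo $z^4\OO=v^2\OO$ to an element of $H\cap\G$.} Modulo $z\OO$ it is $\pm1$. For $l\ge1$, the map $g\mapsto g-1$ is a homomorphism from $\G\cap(1+z^l\OO)$ to $(J\cap z^l\OO)/(J\cap z^{l+1}\OO)$. For $l=1,2,3$ respectively, this quotient is generated by the images of
\[
1+2z,\ (1+2zi)^2;\qquad 1+2v,\ 1+2vi;\qquad 1+2vz,\ (1+2vzi)^2 .
\]
All six elements lie in $H\cap\G$; for the fourth, note that $N(1+2vi)=N(1-2v+2z)$. This proves the claim.

Applying it to $q^{-1}q_0$, we arrange that $q-q_0\in J\cap v^2\OO=v^2J$.
\end{proof}

\subsection{Approximation}

We write $o(1)$ for a sequence of functions or quaternions whose coordinates lie in $S_\Q$ and tend to $0$ in $\widehat B$.

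\begin{lemma}\label{approx}
Let $q$ be as in Lemma \ref{cong}. For each $m$ there are elements $g_k\in H\cap(1+4v^2\OO)$ with $qg_k=q_0+\omega^mo(1)$.
\end{lemma}

\begin{proof}
Put $x=q^{-1}q_0$. Multiplication by $q_0$ costs only a fixed power of $\omega$. It therefore suffices to obtain $x^{-1}g_k=1+\omega^mo(1)$ for arbitrary $m$.

Let $E$ be the ring of elements of $\Q(v)$ without pole on $[4,\infty)$. Call a point \emph{special} if it is a root of an integer polynomial with constant term $1$. The point $4$ is not special. Let $R'=E\cdot R$ be the ring of functions whose poles on $[4,\infty)$ are all special. Let $\OO_E$ and $\OO'$ be the spans of $1,z,j,zj$ over $E$ and over $R'$. Let $H'\subset\OO'^\times$ be generated by $R'[z]^\times$ and the squares. The quotient $\OO'^\times/H'$ is abelian of exponent at most $2$.

A non-zero function $X^2+vY^2$ is non-negative on $[4,\infty)$, and its leading coefficient in $v$ is a rational square. The function $Nq_0$ has the same two properties. So has $P$, by (3) and (4). Hence so has the norm of every element of $xH'$.

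1) \emph{The coset $xH'$ meets $\OO_E^\times$.} Write $x=\psi+\chi_0j$. By (\ref{N1}), $N\psi\ge Nx>0$ at all non-special points of $[4,\infty)$. So $\psi\in R'[z]^\times$. Put $y=\psi^{-1}x=1+\chi j$. The inequality $Ny=1-(v-4)N\chi\ge0$ shows that $\chi$ has no pole on $(4,\infty)$. Thus $y\in\OO_E$.

The zeros of $Ny$ on $[4,\infty)$ are interior, hence of even order. So $Ny=s^2u$ with $s\in E\cap R'^\times$ and $u\in E^\times$. Put $s'=su/(4v)$ and
\[
x'=\frac{\bar y\,(1+sz)\,y\,(1+s'z)\,\bar y}{s\,Ny}\in xH'.
\]
We expand this product using $zy=\bar yz$ and $\bar y^3=(4-Ny)\bar y-2Ny$. The result is
\[
x'=\bar yz+\frac u{4v}\,z\bar y+\frac{su}4(2+\bar y)\in\OO_E .
\]
Its norm $u(1+vs^2)(1+vs'^2)$ is a unit of $E$.

2) \emph{Approximation by $H'$.} Starting from $x'$, repeat the first operation of 1). We obtain an element $1+\chi j\in xH'\cap\OO_E^\times$, whose norm is positive and at most $1$ on $[4,\infty)$. If this norm has odd degree in $v$, multiply on the left by $1+z$. We now have $y\in xH'\cap\OO_E^\times$ of trace $2$, with $Ny=v^{-2l}u$. Here $l\ge0$, the function $u\in S_\Q$ is positive on $I$, and $u(\infty)$ is a rational square.

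By the Weierstrass theorem there is $s\in\Q[1/v]$, positive on $I$, such that $u=s^2(1-4\theta)$ with $\theta(\infty)=0$ and $|\theta|<c^3$ on $I$. By Proposition \ref{open}(b), $\|\theta^k\|=O(8^{-k})$. The coefficient of $\theta^k$ in the series $\sqrt{1-4\theta}$ is an integer of absolute value at most $4^k$. Let $\sigma_k$ be the partial sums of this series, and put $s_k=v^{-l}s\sigma_k$.

The functions $s_k$ are positive on $[4,\infty)$ and converge in $\widehat B$. By Proposition \ref{open}(b), the sequence $1/(1+s_k)$ converges too. Since $\theta/\omega\in S_\Q$, the same estimates give $s_k^2/Ny-1=\omega^{m'}o(1)$ for every $m'$.

The norm of $y+s_k$ is $Ny+2s_k+s_k^2>0$, so $y+s_k\in\OO_E^\times$. From $y^2=2y-Ny$ we get
\[
y^{-1}\,\frac{(y+s_k)^2}{2+2s_k}=1+\Bigl(\frac{s_k^2}{Ny}-1\Bigr)\frac{\bar y}{2+2s_k}=1+\omega^mo(1).
\]
The left side lies in $x^{-1}H'$.

3) \emph{Passing from $H'$ to $H$.} Fix $g\in H'$. By 2) and a diagonal choice, it remains to find $g_k\in H\cap(1+4v^2\OO)$ with $x^{-1}(g_k-g)=\omega^mo(1)$.

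Write $g$ as a product of factors $f\in R'[z]^\times$ and factors $f^2$ with $f\in\OO'^\times$. Choose $e_0\in\Z[v]$, without zero on $[4,\infty)$, such that $e_0f\in\OO$ for all these $f$. Then $e=4v^2e_0\,\omega^{2+\deg e_0}$ lies in $S$ and has no zero on $I$. For $\varepsilon\in1+eR$, replace each $f$ by
\[
1+(1-\varepsilon)(f-1)\in1+4v^2\OO .
\]
This gives an element $g_\varepsilon\in H\cap(1+4v^2\OO)$. We have $x^{-1}(g_\varepsilon-g)=\sum_{l\ge1}\varepsilon^lw_l$, a finite sum with fixed $w_l\in\OO'$.

Choose $d\in S\cap R^\times$ such that all $dw_l/\omega^m$ have coordinates in $S_\Q$. For a large integer $L$, the function $d+Le^2$ is positive on $I$ and is a unit of $R$. So $\rho=1/(d+Le^2)$ lies in $S$, and $d\rho\in1+eR$. As $e$ is invertible in $\widehat B$ and $S$ is dense, there are $\rho_k\in\rho+eS$ tending to $0$. The values $\varepsilon=d\rho_k$ give the required sequence.
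\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Apply Lemma \ref{approx} with $m=4$. Since $4\OO\subset J$, the elements $qg_k$ lie in $q_0+v^2J$. Therefore
\[
qg_k=\psi_1+2v\psi_2\,i,
\]
where $\psi_1$ and $\psi_2$ belong to the multiplicative group $1+vR+2vRz$. Define $G\in1+vR$ and $a,b\in R$ by
\[
\frac{\psi_1}{\psi_2}=G+2vaz,\qquad b=\frac{1+v(1+a)}{G-v(1+v)(1+a)} .
\]
Then $G$ is given by (\ref{GD}). By (\ref{N2}),
\[
D=N(qg_k)/N\psi_2\in P\cdot N(R[z]^\times).
\]

As $k\to\infty$, we have $\psi_1=G_0+2vz+\omega^4o(1)$ and $\psi_2=1+\omega^4o(1)$. Inversion is continuous in $\widehat B$. So we obtain successively
\[
G=G_0+\omega^2o(1),\qquad a=1+\omega^3o(1),\qquad b=1+\omega^2o(1).
\]
Since $\omega\in R^\times$, the functions $(a-1)/\omega^2$ and $(b-1)/\omega^2$ lie in $S$ for large $k$. By Proposition \ref{open}(c), $a$ and $b$ are non-zero elements of $\T$ for large $k$. The knots $K_n$ of Proposition \ref{family} then satisfy $C_{K_n}=P\,\varphi(z)\varphi(-z)$ with $\varphi\in\Q(z)$. Their non-split part is $P$. \qed

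\section{Remarks and Questions}

1) Alternating counterexamples to the Kawauchi conjecture are quasi-polyhedral (\cite{EQW}). The case $n=4$ of our construction shows that a single polyhedral diagram, with twelve places for tangles, already produces every possible non-split part.

2) Theorem \ref{main} does not control the split factor $F(z)F(-z)$, and our proof gives no useful bound on its degree. How small can the crossing number be for a given $P$, for instance for $1+16z^4$?

\section{Appendix: Ladder networks}

We prove Lemma \ref{dense}. Let $\Sigma\subset\mathbf C$ be the closure in question. It contains $1$ and is closed under addition. Let $b\in\Sigma$ be non-zero and let $k$ be a positive integer. By Lemma \ref{ops}(i), $m/(1+\alpha mkb)\in\Sigma$ for large integers $m$, and so $1/(\alpha kb)\in\Sigma$. Hence $\Sigma$ is a closed convex cone, stable under $b\mapsto1/(\alpha b)$.

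Let $l$ be odd and let $m\ge0$ be even. Take a directed cycle of odd edges, divided into paths of length $l$ by vertices
\[
X_0,X_1,\dots,X_{m+1},Y_m,\dots,Y_1
\]
in this order. Put $Y_0=X_0$. For $1\le r\le m$, join $X_r$ to $Y_r$ inside the cycle by an even edge carrying $b\in\T$. The terminals are $X_0$ and $X_{m+1}$.

The connectivity of this tangle is that of a sum of two odd vertical twists, so it is admissible. For $v\ge4$ all conductances are non-negative, and those of the cycle are positive. By the matrix-tree theorem its weight lies in $\T$.

Put $\rho=(1+\kappa)/(1-\kappa)$. Along a path, the differences of a harmonic function form a geometric progression of ratio $1/\rho$. Eliminating the inner vertices thus replaces each path by one edge, with conductances $\kappa+k_l$ forwards and $k_l$ backwards, where
\[
k_l=\frac\kappa{\rho^l-1}.
\]
We now evaluate at $v=\alpha$.

1) Suppose $0<\alpha<4$. Then $|\rho|=1$ and $\rho\ne\pm1$. For $m=0$ the weight is $\kappa+2k_l=\kappa(\rho^l+1)/(\rho^l-1)$. Along a sequence of odd $l$ with $\rho^{l+1}\to1$, it tends to $-1$. So $\Sigma\supset\mathbf R$.

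2) Suppose $\alpha\notin[0,\infty)$. We can choose $\kappa$ with positive real part. Then $|\rho|>1$, and $k_l\to0$ as $l\to\infty$. Denote the potentials by the names of the vertices. The limiting equations are
\[
\kappa(X_{r+1}-X_r)=b(X_r-Y_r)=\kappa(Y_r-Y_{r-1})\qquad(1\le r\le m).
\]
So $d=X_{r+1}-Y_r$ is constant for $0\le r\le m$. If $\kappa+b\ne0$, we get $X_1-X_0=d$ and $X_{r+1}-X_r=db/(\kappa+b)$ for $r\geq1$. If also $\kappa+(m+1)b\ne0$, the potentials of the terminals determine the solution uniquely. The effective conductance is then continuous at the limit, and its value is
\[
\frac{\kappa d}{X_{m+1}-X_0}=\frac{\kappa(\kappa+b)}{\kappa+(m+1)b}.
\]
By continuity, this number lies in $\Sigma$ for every $b\in\Sigma$ satisfying the two conditions.

Let $b\neq0$. Multiplying by $m+1$ and letting $m\to\infty$, we find $\kappa(\kappa+b)/b\in\Sigma$. Now replace $b$ by $\varepsilon b$, multiply by $\varepsilon$, and let $\varepsilon\to0^+$. This gives $\kappa^2/b\in\Sigma$ for every non-zero $b\in\Sigma$. Composing with $b\mapsto1/(\alpha b)$, we see that $\Sigma$ is stable under multiplication by $\alpha\kappa^2=\alpha-4$. The powers of $\alpha-4$ generate $\mathbf R$ as a convex cone if $\alpha<0$, and they generate $\mathbf C$ if $\alpha$ is not real. \qed

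\begin{thebibliography}{99}

\bibitem{Be} V. G. Berkovich, \emph{Spectral Theory and Analytic Geometry over Non-Archimedean Fields}, Amer. Math. Soc., 1990.

\bibitem{Co} J. Conant, A proof of the mod 4 Kawauchi conjecture, arXiv:2607.18655.

\bibitem{CM} J. Conant and V. A. Manathunga, The Conway polynomial and amphicheiral knots, arXiv:1608.04453.

\bibitem{Cw} J. H. Conway, An enumeration of knots and links, and some of their algebraic properties, in \emph{Computational Problems in Abstract Algebra}, Pergamon, 1970, 329--358.

\bibitem{CoM} D. Coray and F. Michel, Knot cobordism and amphicheirality, \emph{Comment. Math. Helv.} 58 (1983), 601--616.

\bibitem{Cr} R. Crowell, Genus of alternating link types, \emph{Ann. of Math.} 69 (1959), 258--275.

\bibitem{EQW} N. Ermotti, C. V. Quach Hongler and C. Weber, On the Kawauchi conjecture about the Conway polynomial of achiral knots, arXiv:1106.5634.

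\bibitem{GK} J. R. Goldman and L. H. Kauffman, Knots, tangles, and electrical networks, \emph{Adv. in Appl. Math.} 14 (1993), 267--306.

\bibitem{H} R. Hartley, Invertible amphicheiral knots, \emph{Math. Ann.} 252 (1980), 103--109.

\bibitem{HK} R. Hartley and A. Kawauchi, Polynomials of amphicheiral knots, \emph{Math. Ann.} 243 (1979), 63--70.

\bibitem{Me} W. Menasco, Closed incompressible surfaces in alternating knot and link complements, \emph{Topology} 23 (1984), 37--44.

\bibitem{Mu} K. Murasugi, On the Alexander polynomial of the alternating knot, \emph{Osaka Math. J.} 10 (1958), 181--189.

\bibitem{QW} C. V. Quach Hongler and C. Weber, A Murasugi decomposition for achiral alternating links, \emph{Pacific J. Math.} 222 (2005), 317--336.

\bibitem{S} A. Stoimenow, Square numbers, spanning trees and invariants of achiral knots, arXiv:math/0003172.

\end{thebibliography}

\end{document}
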